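\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathtools}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathcal Z}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\re}{Re}

\title{Uniform property $\Gamma$ and convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Castillejos, Evington, Tikuisis and White that uniform property $\Gamma$, the uniform McDuff property and complemented partitions of unity are equivalent for separable nuclear $C^*$-algebras without finite dimensional quotients whose trace space is non-empty and compact. Uniform property $\Gamma$ allows one to average the errors of approximate solutions to polynomial relations, so a separation argument in $\mathbb R^r$ turns solutions at individual traces into a solution at all traces. This replaces the construction of complemented partitions of unity on which the original proof rests. The Toms--Winter conjecture for algebras with uniform property $\Gamma$ follows.
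\end{abstract}

\maketitle

\section*{Introduction}

A II$_1$ factor has Murray and von Neumann's property $\Gamma$ when its unit can be cut into approximately central projections of equal trace (\cite{MvN43,Di69}). It has McDuff's property when it contains approximately central unital matrix algebras (\cite{McD70}). Passing from the first condition to the second is one stage of Connes' work on injective factors (\cite{Co76}). For a $C^*$-algebra, one can ask for either condition to hold uniformly over all traces. Uniform property $\Gamma$ was introduced in \cite{CETWW} in order to construct complemented partitions of unity (CPoU), a device for patching together approximations made at different traces. Castillejos, Evington, Tikuisis and White then proved the following two theorems, deducing the first from the second.

\begin{introtheorem}[{\cite[Theorem A]{CETW}}]\label{thmA}
For a separable, simple, unital, nuclear, non-elementary $C^*$-algebra with uniform property $\Gamma$, finite nuclear dimension, $\Z$-stability and strict comparison are equivalent.
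\end{introtheorem}

\begin{introtheorem}[{\cite[Theorem 4.6]{CETW}}]\label{thmB}
Suppose that $A$ is separable and nuclear, that $A$ has no non-zero finite dimensional quotient, and that $T(A)$ is non-empty and compact. Then CPoU, the uniform McDuff property and uniform property $\Gamma$ are equivalent for $A$.
\end{introtheorem}

The route from uniform property $\Gamma$ to the uniform McDuff property in \cite{CETW} passes through CPoU, and most of the work lies in \cite[Theorem 3.8]{CETWW}, which produces CPoU in four stages. One constructs non-orthogonal partitions of unity from a refined completely positive approximation property, converts their members into projections, makes these orthogonal at the cost of all but a fraction of the trace, and recovers the remainder by a maximality argument. The non-nuclear and equivariant versions in \cite{TC,SW25} also go through non-orthogonal partitions of unity, now known as weak CPoU.

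The proof given here needs none of these four stages. Suppose we are looking for approximately central matrix units. The failure of a tuple $x$ of contractions to be such a system is measured by a positive element $h(x)$, where $h$ is a $^*$-polynomial. By Connes' theorem, for each trace $\tau$ there is an $x$ with $\tau(h(x))<\epsilon$. These errors are affine in $\tau$, so by separation there are tuples $x^{(1)},\dots,x^{(N)}$ whose \emph{average} error is less than $\epsilon$ at every trace. Take $N$ projections $p_j$ from the definition of uniform property $\Gamma$. Then
\[
\tau\Big(h\Big(\sum_{j=1}^N p_jx^{(j)}\Big)\Big)
=\sum_{j=1}^N\tau\big(p_jh(x^{(j)})\big)
=\frac1N\sum_{j=1}^N\tau\big(h(x^{(j)})\big)<\epsilon
\]
for all limit traces $\tau$, and the uniform McDuff property follows. The projections need not be adapted to an open cover of the trace space. What makes this work is that the local problem is solved at all traces, including the non-extremal ones. CPoU is obtained in the same way, by treating the partition of unity itself as the unknown tuple.

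The ingredients have precedents. Gluing by sums $\sum_jp_jx^{(j)}$, with the errors collected in one positive element, is taken from \cite[Lemma 4.1]{CETWW} and \cite[Lemma 4.4]{CETW}, where the $p_j$ come from CPoU. General transfer principles are derived from CPoU in \cite{CETWW,FHHSTV}. Projections in a relative commutant are used to form convex combinations of $^*$-homomorphisms in \cite{Br11}. Hahn--Banach arguments on the trace simplex appear in \cite{Oz13} and in \cite[Sections 1.3 and 1.4]{TC}, where they are applied to conditions preserved by ordinary convex combinations. Our observation is that the definition of uniform property $\Gamma$ already makes such arguments available for arbitrary polynomial conditions, so that transfer can come first and CPoU afterwards.

The Toms--Winter conjecture has recently been settled without assuming uniform property $\Gamma$ (\cite{EHSSTW} together with \cite{Th26}, and \cite{OAI}). That result contains Theorem \ref{thmA}, but involves the further task of producing central sequences from comparison, and we do not use it. It does not cover Theorem \ref{thmB}, whose three conditions can fail (\cite{To26}).

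Section \ref{sec:prelim} fixes notation and deals with a single trace. Section \ref{sec:convex} contains the averaging argument, and Theorem \ref{thmB} is proved in Section \ref{sec:cpou}. Up to that point, Connes' theorem is the only input beyond basic operator algebra theory. In Section \ref{sec:TW} we deduce Theorem \ref{thmA} as in \cite{CETW}, quoting Matui and Sato's theorem and the previously known implications of the conjecture. None of the quoted statements depends on the construction of CPoU in \cite{CETWW}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $A$ is a separable $C^*$-algebra whose set $T(A)$ of tracial states is non-empty and weak$^*$-compact. We extend these traces to states on the minimal unitisation $A^\sim$, and write $|a|^2=a^*a$, $\|a\|_{2,\tau}=\tau(|a|^2)^{1/2}$ and $\|a\|_{2,T(A)}=\max_{\tau\in T(A)}\|a\|_{2,\tau}$. Fix a free ultrafilter $\omega$ on $\N$. The \emph{uniform tracial ultrapower} is
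\[
A^\omega\coloneqq\ell^\infty(A)\big/\{(a_l)_l:\lim_{l\to\omega}\|a_l\|_{2,T(A)}=0\}.
\]
Each sequence $(\tau_l)_l$ in $T(A)$ defines a \emph{limit trace} $(a_l)_l\mapsto\lim_{l\to\omega}\tau_l(a_l)$ on $A^\omega$, and $T_\omega(A)$ is the set of these.

If $(u_l)_l$ is an increasing approximate unit of $A$, then $\|1-u_l\|_{2,T(A)}\to0$ by Dini's theorem. Hence allowing bounded sequences from $A^\sim$ in the definition of $A^\omega$ gives the same algebra. In particular $A^\omega$ is unital, and constant sequences give a unital $^*$-homomorphism $A^\sim\to A^\omega$. We suppress this map, although it need not be injective, and write $A^\omega\cap A'$ for the commutant of its image. By compactness, each limit trace restricts on $A$ to an element of $T(A)$. A \emph{central partition} is a finite family of projections in $A^\omega\cap A'$ with sum $1$; such projections are automatically orthogonal.

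By a \emph{polynomial} in $x=(x_1,\dots,x_m)$ we mean a finite sum of finite products of the $x_i$, the $x_i^*$ and elements of $A^\sim$. A \emph{sum of squares} is a finite sum of polynomials of the form $|g|^2$. If a tuple $y$ in $A^\omega$ is represented by tuples $y^{(l)}$ in $A$, then choosing a maximising trace for each $l$ shows that, for every polynomial $h$,
\begin{equation}\label{eq:max}
\max_{\tau\in T_\omega(A)}\re\tau(h(y))=\lim_{l\to\omega}\max_{\tau\in T(A)}\re\tau(h(y^{(l)})).
\end{equation}

Polynomials can also be evaluated in the von Neumann algebra $\M_\tau\coloneqq\pi_\tau(A)''$ generated by the GNS representation of $\tau\in T(A)$, by applying $\pi_\tau$ to the coefficients. By Kaplansky's density theorem, a tuple $z$ of contractions in $\M_\tau$ is a strong$^*$ limit of tuples $\pi_\tau(x)$, with $x$ a tuple of contractions in $A$. Then $\pi_\tau(h(x))\to h(z)$ boundedly and strongly for every polynomial $h$. So finitely many strict inequalities $\re\sigma_i(h_i(z))<\epsilon$, with each $\sigma_i$ normal, can always be transferred from $z$ to a tuple of contractions in $A$.

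Two sums of squares will be used repeatedly. Fix a dense sequence $(b_r)_r$ in $A$. For a tuple $x$ of any length and $l\in\N$, put
\[
c_l(x)\coloneqq\sum_i\sum_{r=1}^l|[x_i,b_r]|^2.
\]
For a tuple $x=(x_{ij})_{i,j=1}^n$, put
\[
g_n(x)\coloneqq\Big|1-\sum_ix_{ii}\Big|^2+\sum_{i,j}|x_{ij}^*-x_{ji}|^2+\sum_{i,j,s,t}|x_{ij}x_{st}-\delta_{js}x_{it}|^2.
\]
The zeros of $g_n$ are the systems of matrix units for unital copies of $M_n$. The next lemma is a well known consequence of Connes' theorem (cf.\ \cite[Proposition 1.6]{CETW}), and we include the usual proof.

\begin{lemma}\label{lem:local}
Suppose that $A$ is nuclear and has no non-zero finite dimensional quotient. For all $n,l\in\N$ and $\tau\in T(A)$, there is a tuple $x$ of contractions in $A$ with $\tau(g_n(x)+c_l(x))<1/l$.
\end{lemma}

\begin{proof}
The finite von Neumann algebra $\M_\tau$ is of type II$_1$, as otherwise it has a summand $M_d(C(X))$, and a point evaluation gives a non-zero $^*$-homomorphism $A\to M_d$. Since $A$ is separable and nuclear, $\M_\tau$ is injective with separable predual. So it is generated by an increasing sequence of finite dimensional subalgebras (\cite{Co76}; see \cite[Chapter XVI]{Tak}). Given $\eta>0$, choose a finite dimensional unital $^*$-subalgebra $F\subset\M_\tau$ whose $\|\cdot\|_{2,\tau}$-distance to each of $\pi_\tau(b_1),\dots,\pi_\tau(b_l)$ is less than $\eta$.

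Let $(f^{(q)}_{st})$ be matrix units for the $q$-th simple summand of $F$. In a type II$_1$ algebra, each projection is a sum of $n$ equivalent orthogonal projections, so there are $n\times n$ matrix units $(e^{(q)}_{ij})$ with $\sum_ie^{(q)}_{ii}=f^{(q)}_{11}$. The elements
\[
z_{ij}\coloneqq\sum_{q,s}f^{(q)}_{s1}e^{(q)}_{ij}f^{(q)}_{1s}
\]
satisfy $g_n(z)=0$ and commute with $F$. Hence $\tau(c_l(z))\le4n^2l\eta^2$. Take $\eta$ small and apply Kaplansky's theorem.
\end{proof}

\section{Uniform property $\Gamma$ and averaging}\label{sec:convex}

In this section we show that uniform property $\Gamma$ allows the quantifiers in ``for every trace there is an approximate solution'' to be exchanged.

\begin{definition}[{\cite[Definition 2.1]{CETWW}}]
The algebra $A$ has \emph{uniform property $\Gamma$} if for each $N\in\N$ there is a central partition $p_1,\dots,p_N$ with
\begin{equation}\label{eq:gamma}
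\tau(p_ja)=\frac1N\tau(a),\qquad a\in A,\ \tau\in T_\omega(A),\ j=1,\dots,N.
\end{equation}
\end{definition}

As $0\le\tau(p_j(1-u_l))\le\tau(1-u_l)\to0$, equation \eqref{eq:gamma} then holds for all $a\in A^\sim$.

Any central partition $p_1,\dots,p_N$ gives a unital $^*$-homomorphism $(A^\sim)^N\to A^\omega$, $(a_j)_j\mapsto\sum_jp_ja_j$, which sends $(a,\dots,a)$ to $a$. So if $x^{(1)},\dots,x^{(N)}$ are $m$-tuples of contractions in $A$, then $y\coloneqq\sum_jp_jx^{(j)}$ is an $m$-tuple of contractions in $A^\omega$, and every polynomial $h$ satisfies
\begin{equation}\label{eq:glue}
h(y)=\sum_{j=1}^Np_jh(x^{(j)}).
\end{equation}
We choose the $x^{(j)}$ using a classical form of the minimax theorem (cf.\ \cite{FGH57}).

\begin{lemma}\label{lem:minimax}
Let $\mathcal E$ be a set of continuous affine real functions on a non-empty compact convex set $K$, and let $\epsilon\in\mathbb R$. Suppose that at each point of $K$ some member of $\mathcal E$ is less than $\epsilon$. Then there are $f_1,\dots,f_N\in\mathcal E$, not necessarily distinct, with $\frac1N\sum_jf_j<\epsilon$ on all of $K$.
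\end{lemma}

\begin{proof}
Subtracting a constant, assume $\epsilon=0$. By compactness there are $f_1,\dots,f_r\in\mathcal E$ with $\min_jf_j<0$ on $K$. The image of $K$ under $(f_1,\dots,f_r)$ is a compact convex subset of $\mathbb R^r$ disjoint from the closed cone $[0,\infty)^r$. So there is $\lambda\in\mathbb R^r$ with
\[
\max_K\sum_j\lambda_jf_j<\inf_{v\in[0,\infty)^r}\sum_j\lambda_jv_j.
\]
This forces $\lambda_j\ge0$ for all $j$, and the infimum is $0$. After a small perturbation and a rescaling, the $\lambda_j$ are positive integers. List each $f_j$ exactly $\lambda_j$ times.
\end{proof}

For the uniform McDuff property we only need the case $k=1$ of the next proposition, in which the set $K$ in the proof is just $T(A)$.

\begin{proposition}\label{prop:exchange}
Let $A$ have uniform property $\Gamma$, let $h_1,\dots,h_k$ be polynomials in $m$ variables, and let $\epsilon>0$. Suppose that for all $\tau_1,\dots,\tau_k\in T(A)$ there is an $m$-tuple $x$ of contractions in $A$ with
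\[
\re\tau_i(h_i(x))<\epsilon,\qquad i=1,\dots,k.
\]
Then there is an $m$-tuple $x$ of contractions in $A$ with
\[
\re\tau(h_i(x))<\epsilon,\qquad i=1,\dots,k,\ \tau\in T(A).
\]
\end{proposition}

\begin{proof}
The set
\[
K\coloneqq\Big\{(\lambda_1\tau_1,\dots,\lambda_k\tau_k):\tau_i\in T(A),\ \lambda_i\ge0,\ \sum_i\lambda_i=1\Big\}
\]
of $k$-tuples of functionals on $A^\sim$ is weak$^*$-compact and convex, because $T(A)$ is. Each tuple $x$ of contractions in $A$ gives a continuous affine function $(\rho_i)_i\mapsto\sum_i\re\rho_i(h_i(x))$ on $K$. By hypothesis, at each point one of these functions is less than $\epsilon$. Apply Lemma \ref{lem:minimax}, and evaluate at the points of $K$ with a single non-zero entry. This yields tuples $x^{(1)},\dots,x^{(N)}$ with
\[
\frac1N\sum_{j=1}^N\re\tau(h_i(x^{(j)}))<\epsilon,\qquad i=1,\dots,k,\ \tau\in T(A).
\]
Take $p_1,\dots,p_N$ as in \eqref{eq:gamma}, and set $y\coloneqq\sum_jp_jx^{(j)}$. For all $i$ and $\tau\in T_\omega(A)$,
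\[
\re\tau(h_i(y))\stackrel{\eqref{eq:glue}}{=}\sum_{j=1}^N\re\tau(p_jh_i(x^{(j)}))\stackrel{\eqref{eq:gamma}}{=}\frac1N\sum_{j=1}^N\re\tau(h_i(x^{(j)}))<\epsilon.
\]
Represent $y$ by tuples $y^{(l)}$ of contractions in $A$. By \eqref{eq:max}, $x\coloneqq y^{(l)}$ has the required property for all $l$ in some member of $\omega$.
\end{proof}

\section{The uniform McDuff property and complemented partitions of unity}\label{sec:cpou}

We now apply Proposition \ref{prop:exchange} twice, first to matrix units and then to partitions of unity.

\begin{definition}[{\cite[Definition 4.2]{CETW}}]
The algebra $A$ is \emph{uniformly McDuff} if $M_n$ embeds unitally in $A^\omega\cap A'$ for every $n\in\N$.
\end{definition}

\begin{definition}[{\cite[Definition 3.1]{CETWW}, in the form of \cite[Definition 4.1]{CETW}}]
The algebra $A$ has \emph{CPoU} if, whenever $a_1,\dots,a_k\in A^\omega$ are positive and
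\begin{equation}\label{eq:cpou1}
\delta>\sup_{\tau\in T_\omega(A)}\min_i\tau(a_i),
\end{equation}
there is a central partition $p_1,\dots,p_k$ with
\begin{equation}\label{eq:cpou2}
\tau(p_ia_i)\le\delta\tau(p_i),\qquad i=1,\dots,k,\ \tau\in T_\omega(A).
\end{equation}
\end{definition}

The CPoU case of the next lemma is the argument of \cite[Lemma 4.4]{CETW}, written with matrix units in place of order zero maps.

\begin{lemma}\label{lem:mcduff}
Suppose that $A$ is nuclear and has no non-zero finite dimensional quotient. If $A$ has either uniform property $\Gamma$ or CPoU, then $A$ is uniformly McDuff.
\end{lemma}

\begin{proof}
Fix $n$. It suffices to find, for each $l\in\N$, a tuple $x$ of contractions in $A$ such that $h\coloneqq g_n+c_l$ satisfies
\begin{equation}\label{eq:goal}
\tau(h(x))<1/l,\qquad\tau\in T(A).
\end{equation}
Indeed, as $l\to\infty$ every term of $g_n$, and every commutator with a fixed $b_r$, then tends to zero in $\|\cdot\|_{2,T(A)}$. So the sequence of these tuples represents matrix units for a unital copy of $M_n$ in $A^\omega\cap A'$.

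Lemma \ref{lem:local} solves \eqref{eq:goal} at each trace separately. If $A$ has uniform property $\Gamma$, Proposition \ref{prop:exchange} finishes the proof.

Suppose instead that $A$ has CPoU. By compactness there are tuples of contractions $x^{(1)},\dots,x^{(N)}$ and a number $\delta$ with
\[
\max_{\tau\in T(A)}\min_j\tau(h(x^{(j)}))<\delta<1/l.
\]
Let $p_1,\dots,p_N$ be given by CPoU for the positive elements $h(x^{(j)})$, and set $y\coloneqq\sum_jp_jx^{(j)}$. By \eqref{eq:glue} and \eqref{eq:cpou2}, $\tau(h(y))\le\sum_j\delta\tau(p_j)=\delta$ for all $\tau\in T_\omega(A)$. By \eqref{eq:max}, some term of a contractive representing sequence for $y$ satisfies \eqref{eq:goal}.
\end{proof}

The following is \cite[Theorem 3.8]{CETWW} for nuclear $A$; nuclearity was removed in \cite{TC}. As in those papers, the local solution consists of central projections on which the $a_i$ have small trace.

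\begin{lemma}\label{lem:cpou}
If $A$ has uniform property $\Gamma$, then $A$ has CPoU.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_k$ and $\delta$ be as in \eqref{eq:cpou1}, so that $\delta>0$. Represent $a_i$ by a bounded sequence $(a_{i,l})_l$ in $A_+$. The set of $l$ for which
\begin{equation}\label{eq:cover}
\min_i\tau(a_{i,l})\le\delta,\qquad\tau\in T(A),
\end{equation}
belongs to $\omega$, since otherwise traces violating \eqref{eq:cover} would define a limit trace contradicting \eqref{eq:cpou1}. Setting $a_{i,l}=0$ for the other $l$, we may assume that \eqref{eq:cover} always holds.

Fix $l$. We check the hypothesis of Proposition \ref{prop:exchange} for $\epsilon=1/l$ and the $k+1$ polynomials
\begin{align*}
h_0(x)&\coloneqq\Big|1-\sum_{i=1}^kx_i\Big|^2+\sum_{i=1}^k|x_i-x_i^*x_i|^2+c_l(x),\\
h_i(x)&\coloneqq x_i(a_{i,l}-\delta1),\qquad i=1,\dots,k.
\end{align*}
Given $\tau_0,\dots,\tau_k\in T(A)$, let $\tau$ be their average. As $\tau_i\le(k+1)\tau$, each $\tau_i$ induces a normal tracial state on $\M_\tau$, which we also call $\tau_i$. Let $E$ be the centre-valued trace of $\M_\tau$, so that $\tau_i=\tau_i\circ E$, and put $d_i\coloneqq E(\pi_\tau(a_{i,l}))$ for $i=1,\dots,k$.

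If $\chi$ is a character of the centre of $\M_\tau$, then $\chi\circ E\circ\pi_\tau=t\sigma$ for some $t\in[0,1]$ and $\sigma\in T(A)$. So $\min_i\chi(d_i)\le\delta$ by \eqref{eq:cover}. Identifying the centre with some $L^\infty(X,\mu)$, this says that $\min_id_i\le\delta$ almost everywhere. Let $z_i$ be the indicator function of the set where $i$ is the first index with $d_i\le\delta$. The $z_i$ are central projections with sum $1$, so $h_0(z)=0$. Moreover,
\[
\tau_i(h_i(z))=\tau_i\big(z_i(d_i-\delta1)\big)\le0,\qquad i=1,\dots,k.
\]
Kaplansky's theorem now gives the hypothesis of Proposition \ref{prop:exchange}.

Thus for each $l$ there is a tuple $x^{(l)}$ of contractions in $A$ with $\re\tau(h_i(x^{(l)}))<1/l$ for all $\tau\in T(A)$ and $i=0,\dots,k$. Let $(p_1,\dots,p_k)$ be the tuple in $A^\omega$ represented by $(x^{(l)})_l$. The estimates for $h_0$ show that $p_i=p_i^*p_i\in A^\omega\cap A'$ and $\sum_ip_i=1$, so this is a central partition. The estimates for $h_1,\dots,h_k$ give \eqref{eq:cpou2}.\footnote{The $p_i$ can also be made to commute with any given countable subset of $A^\omega$: add to $c_l$ the squared commutators with the $l$-th terms of representing sequences for its first $l$ members.}
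\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemmas \ref{lem:mcduff} and \ref{lem:cpou}, it only remains to get uniform property $\Gamma$ from the uniform McDuff property. Let $(e_{ij})$ be matrix units for a unital copy of $M_N$ in $A^\omega\cap A'$. For $a\in A$ and $\tau\in T_\omega(A)$, we have $\tau(e_{jj}a)=\tau(e_{j1}ae_{1j})=\tau(e_{11}a)$ for every $j$. These $N$ equal numbers add up to $\tau(a)$, so $p_j\coloneqq e_{jj}$ satisfies \eqref{eq:gamma}.
\end{proof}

\section{The Toms--Winter conjecture}\label{sec:TW}

In this section, $A$ is separable, simple, unital and nuclear, with $T(A)\neq\emptyset$. The Jiang--Su algebra $\Z$ is an infinite dimensional algebra of this kind, which has a unique trace $\tau_\Z$ and satisfies $\Z\cong\Z^{\otimes\infty}$ (\cite{JS99}). We call $A$ \emph{$\Z$-stable} if $A\cong A\otimes\Z$. For a positive matrix $a$ over $A$, put $d_\tau(a)=\lim_r(\tau\otimes\mathrm{Tr})(a^{1/r})$. Then $A$ has \emph{strict comparison} if $a$ is Cuntz subequivalent to $b$ whenever $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A)$.\footnote{For these algebras, this agrees with the formulation by functionals on the Cuntz semigroup used in \cite{CETW}, as quasitraces are traces (\cite{Ha14}).} We write $A_\omega$ for the norm ultrapower. An \emph{order zero map} will mean a completely positive contraction which preserves orthogonality.

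We use the following earlier results, on which the deduction of Theorem \ref{thmA} in \cite{CETW} also relies.

\begin{enumerate}[(a)]
\item The canonical map $A_\omega\cap A'\to A^\omega\cap A'$ is surjective (Kirchberg and R\o rdam, following Sato; \cite[Propositions 4.5(iii) and 4.6]{KR14}).
\item Order zero maps with domain $M_n$ lift to order zero maps along surjective $^*$-homomorphisms (Loring; see \cite[Lemma 2.1]{TWW15}).
\item Suppose that $A$ has strict comparison, and that for each $n\ge2$ there are order zero maps $\phi_l:M_n\to A$ such that, as $l\to\infty$,
\begin{equation}\label{eq:large}
\min_{\tau\in T(A)}\tau(\phi_l(1))\to1\quad\text{and}\quad\|[\phi_l(v),a]\|\to0
\end{equation}
for all $v\in M_n$ and $a\in A$. Then $A$ is $\Z$-stable (Matui and Sato \cite{MS12}, in the form of \cite[Lemma 2.3 and Theorem 2.6]{TWW15}).
\item If $A$ is $\Z$-stable, then it has strict comparison (R\o rdam \cite{Ro04}).
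\item If $A$ is non-elementary and has finite nuclear dimension, then it is $\Z$-stable (Winter \cite{Wi12}).
\item If $A$ is $\Z$-stable and has CPoU, then its nuclear dimension is at most one (\cite[Theorem H]{CETWW}).
\end{enumerate}

Note that CPoU is a hypothesis in (f). It will be supplied by Lemma \ref{lem:cpou}.

\begin{theorem}[{\cite[Theorem 5.6]{CETW}}]\label{thm:Z}
A separable, simple, unital, nuclear $C^*$-algebra $A$ with $T(A)\ne\emptyset$ is $\Z$-stable if and only if it has both strict comparison and uniform property $\Gamma$.
\end{theorem}

\begin{proof}
Suppose that $A$ has strict comparison and uniform property $\Gamma$. It is not a matrix algebra, since then $A^\omega\cap A'=\mathbb C1$. Being simple, it therefore has no non-zero finite dimensional quotient. For each $n$, Lemma \ref{lem:mcduff} gives a unital embedding $M_n\to A^\omega\cap A'$. By (a) and (b), this lifts to an order zero map into $A_\omega\cap A'$, and then to a sequence of order zero maps $\phi_l:M_n\to A$. The limits in \eqref{eq:large} hold along $\omega$, and hence, by separability, along a subsequence. So $A$ is $\Z$-stable by (c).

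Conversely, suppose that $A$ is $\Z$-stable. It has strict comparison by (d). Identify $A$ with $A\otimes\Z^{\otimes\infty}$ and fix $n$. Lemma \ref{lem:local}, applied to $\Z$, gives a tuple $x^{(l)}$ of contractions in the $l$-th copy of $\Z$ with $\tau_\Z(g_n(x^{(l)}))<1/l$. These tuples are asymptotically central in norm, and every trace of $A$ restricts to $\tau_\Z$ on each copy of $\Z$. So they represent matrix units for a unital copy of $M_n$ in $A^\omega\cap A'$. Thus $A$ is uniformly McDuff, and it has uniform property $\Gamma$ by Theorem \ref{thmB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Having a trace is part of the definition of uniform property $\Gamma$, so Theorem \ref{thm:Z} shows that strict comparison and $\Z$-stability are equivalent. Finite nuclear dimension implies $\Z$-stability by (e). Finally, the algebra has CPoU by Lemma \ref{lem:cpou}, so $\Z$-stability implies finite nuclear dimension by (f).
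\end{proof}

\end{document}
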